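\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{conj}{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\eo}{e_{\mathrm{orb}}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\Yb}{\overline{Y}}

\begin{document}

\title{Noether's formula on the universal cover of an open K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14J28}

\begin{abstract}
Catanese, Keum and Oguiso proved that the smooth locus of a normal K3 surface with $r\le 15$ exceptional curves has finite fundamental group. We deduce this from the $L^2$ form of Noether's formula and the maximum principle, and obtain the bound $16/(16-r)$ for the order of the group. We also shorten the proof of their theorem on elliptic normal K3 surfaces.
\end{abstract}

\maketitle

\section*{Introduction}

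All surfaces below are connected Hausdorff complex analytic spaces. They need not be projective.

A \emph{normal K3 surface} $\Sb$ is a normal surface having a K3 surface $S$ as its minimal resolution $\nu:S\to\Sb$. We write $S^0$ for the smooth locus of $\Sb$ and put $\Gamma:=\pi_1(S^0)$. An open set is \emph{big} if its complement is discrete. This note concerns the two theorems proved by Catanese, Keum and Oguiso \cite{CKO} in support of the following conjecture of De-Qi Zhang, which was later settled by Campana \cite{Cam2}.

\begin{conj}
Either the universal cover of $S^0$ is a big open set of a normal K3 surface, or $S^0$ has a finite \'etale cover which is a big open set of a complex torus.
\end{conj}

The singular points $Q_k$ of $\Sb$ are Du Val points. Thus $Q_k$ has a neighbourhood $B/G_k$, where $B\subset\mathbf C^2$ is a ball and $G_k\subset SU(2)$ is finite, and $\nu^{-1}(Q_k)$ is a tree of $n_k$ smooth rational curves. Put $r:=\sum n_k$.

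The \emph{orbifold Euler number} $\eo$ is the Euler number computed by giving each point the weight $1/|G|$, where $G$ is its isotropy group. It is additive, and $\eo(T/G)=e(T)/|G|$ for a finite group $G$. Since $e(S)=24$,
\begin{equation}\label{eorb}
\eo(\Sb)=e(S^0)+\sum_k\frac1{|G_k|}
=24-\sum_k\Bigl(n_k+1-\frac1{|G_k|}\Bigr).
\end{equation}

The first theorem of \cite{CKO} is the following.

\begin{thmA}
If $\Sb$ has an elliptic fibration and $\Gamma$ is infinite, then a complex torus is a finite cover of $\Sb$, unramified outside a finite set.
\end{thmA}

The second is their main result. We prove it together with a bound on $|\Gamma|$, reading $1/|\Gamma|$ as $0$ when $\Gamma$ is infinite.

\begin{thmB}
Every normal K3 surface satisfies
$$\frac32\,(16-r)\ \le\ \eo(\Sb)\ \le\ \frac{24}{|\Gamma|}.$$
If $r\le15$, then $\Gamma$ is finite, of order at most $16/(16-r)$, and the universal cover of $S^0$ is a big open set of a normal K3 surface.
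\end{thmB}

Kummer surfaces show that the statement is sharp. The sixteen exceptional curves on the Kummer surface of $\mathbf C^2/L$ are indexed by $L/2L$.
\begin{enumerate}
\item If all of them are contracted, then $r=16$ and $\Gamma=L\rtimes\{\pm1\}$ is infinite.
\item Leaving uncontracted the curves indexed by a subgroup $W\subset L/2L$ kills their meridians $z\mapsto\lambda-z$, $[\lambda]\in W$. Then $r=16-|W|$, and $\Gamma=(L/2L)/W$ has order $16/(16-r)$.
\end{enumerate}

We know of two earlier routes to the finiteness statement. In \cite{CKO} the surface is deformed to an elliptic one, using Meyer's theorem, the local Torelli theorem and an induction on the Picard number, and Theorem A is then applied. Campana \cite{Cam2} starts from the fact that K3 surfaces are K\"ahler, extends Yau's theorem to orbifolds, and applies the orbifold splitting theorem to the resulting Ricci-flat metric.

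Our proof is a single Riemann--Roch computation. The universal cover of $S^0$ lies in a smooth surface $Y$ with trivial canonical bundle, on which $\Gamma$ acts cocompactly. If $r\le15$, Noether's formula produces a nonzero square integrable holomorphic function on $Y$. This function is constant by the maximum principle, so $Y$ has finite volume and $\Gamma$ is finite. The two results we quote, the $L^2$-index theorem and the Gauss--Bonnet theorem, are general identities valid for any invariant Hermitian metric. No deformation, lattice theory, fibration, K\"ahler metric or classification of surfaces enters the proof of Theorem B.

Theorem A is proved afterwards, independently. In Remark 4 we return to the Conjecture.

\section*{Acknowledgement}

The use of Atiyah's $L^2$-index theorem to produce holomorphic forms on a universal cover, and so to restrict the fundamental group, goes back to Gromov \cite{Gr}, Campana \cite{Cam1} and Koll\'ar \cite{Kol}. It was applied to smooth loci of threefolds by Tian and Xu \cite{TX} and, closest to this note, by Braun and Figueroa \cite{BF} in the Calabi--Yau case. For surfaces, \cite{BF} relies on \cite{CC}, which uses Ricci-flat metrics. The easy left-hand inequality in Theorem B and the description of $\Gamma/N$ in Lemma 3 come from \cite{CKO}. Both are proved again below.

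\section*{Proofs}

We first state the two quoted identities. Let a discrete group $\Gamma$ act effectively, holomorphically, properly and cocompactly on a smooth surface $Y$. Fix an invariant Hermitian metric, with Chern forms $c_1,c_2$. Let $\mathcal H^q$ be the Hilbert space of square integrable $(0,q)$-forms killed by $\bar\partial$ and $\bar\partial^*$. Its $\Gamma$-dimension is
$$h^q:=\int_{Y/\Gamma}\sum_i|\alpha_i|^2\,dV\ \ge 0,$$
where $(\alpha_i)$ is any orthonormal basis of $\mathcal H^q$, and $\int_{Y/\Gamma}$ is the integral over a fundamental domain. The numbers $h^q$ are finite, and
\begin{equation}\label{RR}
h^0-h^1+h^2=\frac1{12}\int_{Y/\Gamma}(c_1^2+c_2),
\qquad
\int_{Y/\Gamma}c_2=\eo(Y/\Gamma).
\end{equation}
The first identity is the $L^2$-index theorem for $\bar\partial+\bar\partial^*$. It is due to Atiyah \cite{At} for free actions; for proper actions see Wang \cite[\S1.1 and \S6]{Wa}. The second is Satake's Gauss--Bonnet theorem \cite{Sa} for the compact orbifold $Y/\Gamma$, whose Euler class is represented by $c_2$.

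From now on $\Gamma=\pi_1(S^0)$ again.

\begin{lemma}
Let $Y^0\to S^0$ be a connected covering. It extends to a map $\Yb\to\Sb$, where $\Yb$ has at most Du Val points and contains $Y^0$ as a big open set; this map is finite if the covering is. The minimal resolution $Y$ of $\Yb$ carries a nowhere vanishing holomorphic $2$-form $\omega$.

If $Y^0$ is the universal cover, then $\Gamma$ acts effectively, properly and cocompactly on $Y$, preserves $\omega$, and
$$\eo(Y/\Gamma)\ge\eo(\Sb).$$
\end{lemma}

\begin{proof}
As $B-\{0\}$ is simply connected, each component of the preimage of $(B-\{0\})/G_k$ is $(B-\{0\})/H$ for a subgroup $H\subset G_k$. Adding the origin to each component gives $\Yb$. The minimal resolution of a Du Val point is crepant, so the pullback to $Y^0$ of a nonzero holomorphic $2$-form on $S$ extends to a form $\omega$ on $Y$ without zeros.

Let $Y^0$ be the universal cover. Then $\Gamma$ permutes the pieces $B/H$ over $B/G_k$ transitively, and the stabilizer $\Gamma_k$ of one of them is $G_k/H$. Hence $\Gamma$ acts properly on $\Yb$, with quotient $\Sb$. The action lifts to $Y$ by the uniqueness of the minimal resolution, and it remains proper and cocompact because $Y\to\Yb$ is proper. It is effective and preserves $\omega$, since this is so on $Y^0$.

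The fibre $T_k$ of $Y\to\Yb$ over the origin of the chosen piece is a point or a tree of rational curves. Thus $e(T_k)\ge1$, while $|\Gamma_k|\le|G_k|$, and therefore
\[
\eo(Y/\Gamma)=e(S^0)+\sum_k\frac{e(T_k)}{|\Gamma_k|}
\ \ge\ e(S^0)+\sum_k\frac1{|G_k|}=\eo(\Sb).\qedhere
\]
\end{proof}

Until the end of the proof of Theorem B, let $Y$ be the surface attached to the universal cover. Since the action is proper, $Y$ has an invariant Hermitian metric. Multiplying it by an invariant positive function, we arrange that $|\omega|\equiv1$. The canonical bundle then has a holomorphic frame of constant length, so the form $c_1$ vanishes identically.

\begin{lemma}
One has $h^0=h^2=1/|\Gamma|$.
\end{lemma}

\begin{proof}
Every $(0,2)$-form is $\beta=\overline{g\omega}$ for a unique function $g$, and $|\beta|=|g|$ pointwise. On a surface $*\beta=\beta$, so
$$\bar\partial^*\beta=-*\partial\beta=-*\overline{\bar\partial g\wedge\omega}.$$
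Hence $\beta\in\mathcal H^2$ if and only if $g\in\mathcal H^0$, and $h^2=h^0$.

Choose a compact set $K\subset Y$ with $\Gamma K=Y$, and a compact neighbourhood $K'$ of $K$. By the mean value inequality there is a constant $C$ such that $\max_K|g|^2\le C\int_{K'}|g|^2\,dV$ for all holomorphic functions $g$ on $Y$. By properness there is an $M$ such that each point of $Y$ lies in $\gamma K'$ for at most $M$ elements $\gamma\in\Gamma$. For $g\in\mathcal H^0$, apply the inequality to all $g\circ\gamma$ and add:
$$\sum_{\gamma\in\Gamma}\max_{\gamma K}|g|^2\ \le\ CM\int_Y|g|^2\,dV\ <\ \infty.$$
A convergent sum of nonnegative numbers has a largest term. So $|g|$ attains its maximum on the connected manifold $Y$, and $g$ is constant.

If $\Gamma$ is infinite, the same sum forces the constant to be zero, and $h^0=0$. If $\Gamma$ is finite, the constant $\operatorname{vol}(Y)^{-1/2}$ is an orthonormal basis of $\mathcal H^0$, and $h^0=\operatorname{vol}(Y/\Gamma)/\operatorname{vol}(Y)=1/|\Gamma|$.
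\end{proof}

\begin{proof}[Proof of Theorem B]
The term $n_k+1-1/|G_k|$ in \eqref{eorb} equals $3/2$ if $n_k=1$, and is less than $n_k+1\le 3n_k/2$ if $n_k\ge2$. Together with Lemma 1, the identities \eqref{RR} and Lemma 2, this gives
$$24-\frac32\,r\ \le\ \eo(\Sb)\ \le\ \eo(Y/\Gamma)
\ =\ 12\,(h^0-h^1+h^2)\ \le\ \frac{24}{|\Gamma|}.$$
For $r\le15$ the left side is positive, so $\Gamma$ is finite and $|\Gamma|\le16/(16-r)$.

When $\Gamma$ is finite, $Y$ is compact. It is simply connected, because $Y^0$ is simply connected and $Y-Y^0$ is a proper analytic subset. Its canonical bundle is trivial, so $Y$ is a K3 surface. Thus $Y^0$ is a big open set of the normal K3 surface $\Yb$.
\end{proof}

We turn to the elliptic case. In \cite{CKO} this requires a monodromy computation and separate treatments of Euclidean and hyperbolic base orbifolds. These steps can be omitted, since it suffices to find one finite cover with $b_1>0$.

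\begin{lemma}
If $\Sb$ has an elliptic fibration and $\Gamma$ is infinite, then some subgroup of finite index in $\Gamma$ maps onto $\mathbf Z$.
\end{lemma}

\begin{proof}
The base is $\mathbf P^1$, as $b_1(S)=0$. Let $f:S\to\mathbf P^1$ be the induced fibration, $P_1,\dots,P_s$ its critical values, and $V$ their complement. The exceptional curves lie in singular fibres. So $f^{-1}(V)$ is contained in $S^0$, and it is a torus bundle over $V$, with homotopy sequence
$$\mathbf Z^2\to\pi_1(f^{-1}(V))\to\pi_1(V)\to1.$$

The group $\Gamma$ is the quotient of the middle term by the meridians of the uncontracted components of the singular fibres. Such a meridian maps to a conjugate of a positive power of a standard loop $\gamma_j$ around $P_j$. Every $j$ occurs, because a whole fibre has square zero and cannot be contracted. Hence the image $N$ of $\mathbf Z^2$ is normal in $\Gamma$, and
$$\Gamma/N=\langle\gamma_1,\dots,\gamma_s\mid
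\gamma_1\cdots\gamma_s=\gamma_1^{m_1}=\dots=\gamma_s^{m_s}=1\rangle$$
for some integers $m_j\ge1$.

If $\Gamma/N$ is finite, then $N$ is an infinite finitely generated abelian group, and we take $N$. If $\Gamma/N$ is infinite, we use the classical fact that an infinite group with this presentation contains, with finite index, the fundamental group of a compact Riemann surface of positive genus (see \cite[\S2]{Sc}). We take the preimage of this subgroup in $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Apply Lemma 1 to the finite covering $Y^0\to S^0$ given by Lemma 3. The surjection $\pi_1(Y^0)\to\mathbf Z$ kills the finite local groups $H$, so by van Kampen's theorem it factors through $\pi_1(\Yb)$. The inclusion $Y^0\subset\Yb$ factors through $Y$. Hence $\pi_1(Y)$ maps onto $\mathbf Z$, and $b_1(Y)>0$.

The exceptional curves of $\nu$ span a negative definite subspace, and $H^2(\Sb,\mathbf R)$ is its orthogonal complement in $H^2(S,\mathbf R)$. It therefore contains a positive definite subspace of dimension $3$. Pulling this back by the map $Y\to\Sb$, which has positive degree, we get $b^+(Y)\ge3$.

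By Kodaira \cite{Kod}, a smooth compact surface with trivial canonical bundle is a K3 surface ($b_1=0$), a primary Kodaira surface ($b^+=2$), or a torus. So $Y$ is a torus. It contains no rational curves, hence $Y=\Yb$, and $Y\to\Sb$ is finite and unramified over $S^0$.
\end{proof}

\begin{remark}
The proof of Theorem B gives the first alternative of the Conjecture whenever $\eo(\Sb)>0$. In \cite[Remark 4]{CKO} this was obtained under the assumption that $\Gamma$ is residually finite. Kobayashi and Todorov \cite[Corollary 10]{KT} proved that $\eo(\Sb)\ge0$, with equality exactly when $\Sb$ is the quotient of a torus by a finite group acting freely outside a finite set. Their theorem and Theorem B together give the whole Conjecture. This last deduction depends, through \cite{KT}, on Ricci-flat metrics; the proofs of Theorems A and B do not.
\end{remark}

\end{document}
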